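\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbf P}
\newcommand{\expe}{\mathbf E}
\newcommand{\0}{\mathbf 0}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\exc}{\mathrm{Exc}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A Martingale Proof that Recurrence of Simple Random Walk on $\Z^2$ is
Dynamically Sensitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffman \cite{hoffman} proved a conjecture of Benjamini, H\"aggstr\"om, Peres
and Steif \cite{bhps}: dynamical random walk on $\Z^2$ almost surely has times
at which it never returns to the origin, and these times form a set of
Hausdorff dimension one. We give a short proof of this theorem. We weight each
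time by the potential kernel of the walk killed at the origin. The weights are
martingales, and their correlation is bounded by a constant times its own
square root. No decomposition into scales and no hitting estimates are needed.
\end{abstract}

\section{Introduction}

In dynamical random walk, the steps of a simple random walk are resampled
independently of one another at rate one. On $\Z^2$ the walk seen at any one
fixed time is almost surely recurrent. Recurrence is called {\bf dynamically
sensitive} if it nevertheless fails at some random times.

To be precise, give each $n\geq1$ a Poisson clock of rate one. Let $X_n(0)$ be
uniform on the four unit vectors of $\Z^2$, and let the right continuous
process $(X_n(t))_{t\geq0}$ take a fresh uniform value whenever clock $n$
rings. All the clocks and all the values are independent. Put $S_0(t)=\0$,
$$S_n(t)=X_1(t)+\dots+X_n(t),$$
and
$$\exc=\{t\geq0:\ S_n(t)\neq\0\text{ for all }n\geq1\}.$$
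We give a new proof of the following result.

\begin{thm}[Hoffman \cite{hoffman}]\label{main}
Almost surely, $\exc$ is nonempty and has Hausdorff dimension $1$.
\end{thm}

\begin{remark}
The proof also shows that $\exc\cap[0,T]$ has dimension one with probability at
least $1-C/T$. We do not treat the rates of escape that are discussed in a
remark in \cite{hoffman}.
\end{remark}

The model is due to Benjamini, H\"aggstr\"om, Peres and Steif \cite{bhps}, who
showed that transience is dynamically sensitive on $\Z^3$ and $\Z^4$ but not in
higher dimensions. After Theorem \ref{main} was proved, Amir and Hoffman
\cite{ah} refined its method to find times at which the walk visits the origin
finitely often and its neighbors infinitely often. These are the only earlier
proofs of dynamical sensitivity on $\Z^2$ that we know of.

Both proofs cut the walk at the steps $k^{10}2^{2k^2}$ and require it to be in
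a prescribed annulus at each of them. In each block they estimate the
probability of a return, with its exact leading constant, and the probability
that the walks at two different times both return. The estimates are then
multiplied so that the leading terms cancel. In our proof the mean value
property of the potential kernel performs this cancellation exactly, one step
at a time, and what remains needs only bounds up to constants. The same
correlation bound gives the dimension and the probability one statement, so the
auxiliary random fractals and the ergodic theorem used in \cite{hoffman} are
not needed either.

Several of the ingredients have earlier sources. Our martingale is the density
of the walk conditioned to avoid the origin, which is studied in
\cite{cpv,pru}. Hammond, Pete and Schramm \cite{hps} integrated the analogous
density over time to build a local time for dynamical percolation. Passing from
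a two-time correlation bound to exceptional times by second moments and energy
is a standard method; see \cite{dp,ss}. From \cite{hoffman} we take the use of
the resampled steps to spread out the second walk, and the removal of the
countably many ring times at the end. The new part is the proof of the
correlation bound in Section \ref{sec:lemma}.

\section{Outline}

For $x\in\Z^2$ let $|x|$ be the Euclidean norm and let
$\br{x}=1+\max(|x_1|,|x_2|)$. We use two textbook facts about simple random
walk. The first is that
\begin{equation}\label{local}
\prob(S_m(0)=x)\leq\frac{C}{m+1}\qquad(m\geq0,\ x\in\Z^2).
\end{equation}
(The sum and the difference of the two coordinates are independent simple
random walks on $\Z$.) The second is the existence of the potential kernel
$a:\Z^2\to[0,\infty)$; see \cite[Section 4.4]{ll}. This function vanishes only
at $\0$, equals $1$ at the four unit vectors, and satisfies
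$$a(x)=\frac14\sum_{|v|=1}a(x+v)\quad(x\neq\0),\qquad
a(x)=\frac2\pi\log|x|+\kappa+O(|x|^{-2})$$
for a constant $\kappa$. Consequently there is $c>0$ such that, for all $x$ and
all unit vectors $v$,
\begin{equation}\label{kernel}
a(x)\geq c\log\br{x}\qquad\text{and}\qquad|a(x+v)-a(x)|\leq\frac{C}{\br{x}}.
\end{equation}

For $n\geq1$ define
$$A_n(t)=\{S_k(t)\neq\0\text{ for }1\leq k\leq n\},\qquad
M_n(t)=a(S_n(t))\,\1_{A_n(t)},$$
and write $A_n(0,t)=A_n(0)\cap A_n(t)$. Let $\F_n$ be generated by the clocks
and the entire histories of $X_1,\dots,X_n$. Since $a(\0)=0$,
\begin{equation}\label{incr}
D_n(t):=M_{n+1}(t)-M_n(t)
=\Big(a\big(S_n(t)+X_{n+1}(t)\big)-a\big(S_n(t)\big)\Big)\1_{A_n(t)}.
\end{equation}
On $A_n(t)$ we have $S_n(t)\neq\0$, so the mean value property gives
$\expe(D_n(t)\mid\F_n)=0$. Thus for each $t$ the sequence $M_n(t)$ is a
nonnegative $(\F_n)$-martingale with $M_1(t)=1$. The work lies in the following
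bound, in which
$$L(t)=1+\log\frac1{1-e^{-t}}.$$

\begin{lemma}\label{summary}
There is a constant $C_0>0$ such that for all $n\geq1$ and $t>0$
$$\expe\big(M_n(0)M_n(t)\big)\leq f(t):=\big(1+C_0e^{-t}L(t)\big)^2.$$
\end{lemma}

We prove Lemma \ref{summary} in Section \ref{sec:lemma}. In Section
\ref{sec:thm} we deduce Theorem \ref{main} by taking a limit of the measures
$M_n(t)\,dt$.

Throughout, logarithms are natural, and $C$ denotes an absolute constant that
may change from one occurrence to the next.

\section{Proof of Lemma \ref{summary}}\label{sec:lemma}

Fix $t>0$ and write
$$L=L(t),\qquad u_n=\expe\big(M_n(0)M_n(t)\big),\qquad p_n=\prob(A_n(0,t)).$$
We will bound $u$ in terms of $p$ and then $p$ in terms of $\sqrt u$. We begin
with an estimate for walks that are not killed.

\begin{lemma}\label{pair}
For all $m\geq0$ and $x,y\in\Z^2$
$$\expe\,\frac1{\br{x+S_m(0)}\br{y+S_m(t)}}\leq\frac{CL}{m+1}.$$
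\end{lemma}

\begin{proof}
Put $V=\br{x+S_m(0)}$, $W=\br{y+S_m(t)}$ and $R=\sqrt{m+1}$. At most $8j$
points $z$ have $\br z=j$. So by (\ref{local}), every nonincreasing
$\varphi:[1,\infty)\to[0,\infty)$ satisfies
\begin{equation}\label{shell}
\expe\,\varphi(V)\leq\varphi(R)+\frac C{R^2}\sum_{1\leq j\leq R}j\varphi(j).
\end{equation}
In particular $\expe(1/V)\leq C/\sqrt{m+1}$, whatever the starting point and
the number of steps.

Let $N$ be the number of the first $m$ clocks that ring in $(0,t]$. It is
independent of $X(0)=(X_i(0))_{i\geq1}$, and it is binomial with parameters $m$
and $q=1-e^{-t}$. Hence
$$\expe\,\frac1{N+1}=\frac{1-(1-q)^{m+1}}{q(m+1)}\leq\frac1{r^2},
\qquad\text{where }r=R\sqrt q.$$
Given $X(0)$ and the clocks, $y+S_m(t)$ is a fixed point plus $N$ independent
uniform steps. So the bound after (\ref{shell}) and Jensen's inequality give
$$\expe\big(1/W\mid X(0)\big)\leq C\,\expe\,(N+1)^{-1/2}\leq C/r.$$
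Since $V$ is determined by $X(0)$, it follows that
$$\expe\Big(\frac{\1_{\{W\geq V\}}}W\Bigm|X(0)\Big)
\leq\min\Big(\frac1V,\frac Cr\Big)\leq\frac C{V+r}.$$
Now (\ref{shell}) with $\varphi(j)=1/(j(j+r))$ yields
$$\expe\,\frac{\1_{\{W\geq V\}}}{VW}
\leq\frac C{R^2}\Big(1+\sum_{1\leq j\leq R}\frac1{j+r}\Big)
\leq\frac C{R^2}\Big(1+\log\Big(1+\frac Rr\Big)\Big)\leq\frac{CL}{R^2},$$
because $R/r=q^{-1/2}$. The pair $(S_m(0),S_m(t))$ is exchangeable, so the
event $\{V\geq W\}$ is handled by interchanging $x$ and $y$.
\end{proof}

\begin{lemma}\label{up}
For all $n\geq1$
$$u_n\leq1+Ce^{-t}L\sum_{k=1}^n\frac{p_k}k.$$
\end{lemma}

\begin{proof}
Let $j\geq1$. As $M_j(0)$ and $M_j(t)$ are martingales in the same filtration,
$$u_{j+1}-u_j=\expe\big(D_j(0)D_j(t)\big).$$
Condition on $\F_j$ and on whether clock $j+1$ rings in $(0,t]$. If it rings,
then $X_{j+1}(0)$ and $X_{j+1}(t)$ are independent and uniform, so
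$D_j(0)D_j(t)$ has conditional mean zero. With probability $e^{-t}$,
independently of $\F_j$, it does not ring, and then we bound both factors using
(\ref{incr}) and (\ref{kernel}). This gives
$$u_{j+1}-u_j\leq Ce^{-t}\,\expe\,\frac{\1_{A_j(0,t)}}{\br{S_j(0)}\br{S_j(t)}}.$$

Let $k=\lceil j/2\rceil$. Replace $A_j(0,t)$ by the larger event $A_k(0,t)$,
condition on $\F_k$, and apply Lemma \ref{pair} to the remaining $m=j-k$ steps,
with $x=S_k(0)$ and $y=S_k(t)$. Since $m+1\geq k$, we get
$$u_{j+1}-u_j\leq Ce^{-t}L\,\frac{p_k}k.$$
Now sum over $1\leq j<n$. Each $k$ occurs at most twice, and $u_1=1$.
\end{proof}

\begin{lemma}\label{pu}
For all $k\geq1$
$$p_k\leq\frac{C\sqrt{u_k}}{(\log(k+1))^{3/2}}+\frac C{\sqrt k}.$$
\end{lemma}

\begin{proof}
By (\ref{local}), the probability that $\br{S_k(0)}$ or $\br{S_k(t)}$ is less
than $(k+1)^{1/4}$ is at most $C/\sqrt k$. On the rest of $A_k(0,t)$,
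(\ref{kernel}) shows that $M_k(0)$ and $M_k(t)$ are both at least
$\lambda=\frac c4\log(k+1)$. Markov's inequality, applied once to $M_k(0)$ and
once to $M_k(0)M_k(t)$, gives
$$\prob\big(M_k(0)\geq\lambda,\ M_k(t)\geq\lambda\big)
\leq\min\Big(\frac1\lambda,\frac{u_k}{\lambda^2}\Big)
\leq\frac{\sqrt{u_k}}{\lambda^{3/2}},$$
since the minimum of two numbers is at most their geometric mean.
\end{proof}

\begin{proof}[Proof of Lemma \ref{summary}]
Let $U=\max(u_1,\dots,u_n)$, so that $1\leq U<\infty$. The series
$\sum k^{-1}(\log(k+1))^{-3/2}$ and $\sum k^{-3/2}$ converge, so Lemma \ref{pu}
gives $\sum_{k=1}^np_k/k\leq C\sqrt U$. Applying Lemma \ref{up} to each of
$u_1,\dots,u_n$, we obtain an absolute constant $C_0$ with
$$U\leq1+C_0e^{-t}L\sqrt U.$$
Dividing by $\sqrt U\geq1$ gives $\sqrt U\leq1+C_0e^{-t}L$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:thm}

For a finite measure $\mu$ on a compact interval and $0<\beta<1$, let
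$$I_\beta(\mu)=\iint|t-s|^{-\beta}\,\mu(ds)\,\mu(dt).$$
Frostman's energy criterion \cite[Theorem 4.27]{mp} states that if $\mu\neq0$
and $I_\beta(\mu)<\infty$, then the support of $\mu$ has Hausdorff dimension at
least $\beta$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T>0$. Let $\mu_n$ be the measure $M_n(t)\,dt$ on $[0,T]$ and let $Z_n$ be
its total mass. By stationarity and Lemma \ref{summary},
\begin{equation}\label{two}
\expe\big(M_n(s)M_n(t)\big)\leq f(|t-s|)\qquad(s\neq t).
\end{equation}
Note that $f(t)=O(\log^2t)$ as $t\to0$, and $f(t)-1=O(e^{-t})$ as $t\to\infty$.

By Fubini's theorem $Z_n$ is a nonnegative $(\F_n)$-martingale with mean $T$,
so it converges almost surely to a finite limit $Z$. From (\ref{two}),
$$\expe(Z_n-T)^2\leq2T\int_0^\infty(f(t)-1)\,dt\leq CT.$$
By Fatou's lemma the same bound holds for $Z$. Therefore
\begin{equation}\label{mass}
\prob(Z=0)\leq\frac{\expe(Z-T)^2}{T^2}\leq\frac CT.
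\end{equation}
Also from (\ref{two}), for every $\beta\in(0,1)$,
$$\sup_n\expe\,I_\beta(\mu_n)\leq2T\int_0^Tf(t)\,t^{-\beta}\,dt<\infty.$$
So by Fatou's lemma, almost surely $\liminf_nI_\beta(\mu_n)<\infty$ for every
rational $\beta\in(0,1)$.

Fix an outcome for which this holds and $Z>0$, and fix such a $\beta$. Choose a
subsequence along which $I_\beta(\mu_n)$ is bounded and $\mu_n$ converges
weakly to a measure $\mu$ on $[0,T]$. Then $\mu$ has mass $Z>0$. Energy is
lower semicontinuous under weak convergence, so $I_\beta(\mu)<\infty$. Hence
the support of $\mu$ has dimension at least $\beta$.

Let $\Lambda$ be the countable set of times at which some clock rings, and
suppose that $t\in[0,T]$ is in neither $\exc$ nor $\Lambda$. Then $S_k(t)=\0$
for some $k\geq1$. Each clock rings only finitely often in a bounded interval,
so $S_k(s)=\0$ for all $s$ in an open neighborhood of $t$ in $[0,T]$. This
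neighborhood has $\mu_n$-measure zero for all $n\geq k$, and hence has
$\mu$-measure zero. Thus
$$\operatorname{supp}\mu\subset(\exc\cap[0,T])\cup\Lambda.$$
Removing a countable set does not change a positive dimension, so
$\exc\cap[0,T]$ has dimension at least $\beta$.

This holds for every rational $\beta\in(0,1)$. By (\ref{mass}),
$\exc\cap[0,T]$ therefore has dimension one with probability at least $1-C/T$.
Letting $T\to\infty$ shows that almost surely $\exc$ has dimension one, and in
particular is nonempty.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah}
Amir, G. and Hoffman, C. (2008). A special set of exceptional times for
dynamical random walk on $\Z^2$. Electron. J. Probab. 13, 1927--1951.

\bibitem{bhps}
Benjamini, I., H\"aggstr\"om, O., Peres, Y. and Steif, J. E. (2003). Which
properties of a random sequence are dynamically sensitive? Ann. Probab. 31,
1--34.

\bibitem{cpv}
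Comets, F., Popov, S. and Vachkovskaia, M. (2016). Two-dimensional random
interlacements and late points for random walks. Comm. Math. Phys. 343,
129--164.

\bibitem{dp}
H\"aggstr\"om, O., Peres, Y. and Steif, J. E. (1997). Dynamical percolation.
Ann. Inst. H. Poincar\'e Probab. Statist. 33, 497--528.

\bibitem{hps}
Hammond, A., Pete, G. and Schramm, O. (2015). Local time on the exceptional set
of dynamical percolation and the incipient infinite cluster. Electron. J.
Probab. 20. arXiv:1208.3826.

\bibitem{hoffman}
Hoffman, C. (2006). Recurrence of simple random walk on $\Z^2$ is dynamically
sensitive. ALEA 1, 35--45. arXiv:math/0503065.

\bibitem{ll}
Lawler, G. F. and Limic, V. (2010). {\em Random Walk: A Modern Introduction.}
Cambridge University Press.

\bibitem{mp}
M\"orters, P. and Peres, Y. (2010). {\em Brownian Motion.} Cambridge University
Press.

\bibitem{pru}
Popov, S., Rolla, L. T. and Ungaretti, D. (2020). Transience of conditioned
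walks on the plane: encounters and speed of escape. Electron. J. Probab. 25,
no. 52.

\bibitem{ss}
Schramm, O. and Steif, J. E. (2010). Quantitative noise sensitivity and
exceptional times for percolation. Ann. of Math. 171, 619--672.

\end{thebibliography}
\end{document}
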